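\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mob}{\operatorname{mob}}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title{Extremal cosine sums and Newman polynomials of given length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $-\lambda(n)$ be the supremum of the minimum of $\cos a_1t+\dots+\cos a_nt$ over all sets of $n$ positive integers, and let $\mu(n)$ be the supremum of the minimum modulus of $z^{a_1}+\dots+z^{a_n}$ on the unit circle. Mercer [Integers 19 (2019), A4] asked whether these numbers can be computed in finitely many steps for every $n$, and conjectured the values of $\lambda(4)$, $\lambda(5)$, $\lambda(6)$ and $\mu(5)$. We answer the question with an algorithm that finds an extremal set for every $n$. Its termination rests on theorems of Laurent and of Bombieri and Zannier. We also prove all four conjectured values, by direct arguments that need no computer search. In particular, $\mu(5)=1$, and Chowla's function $\lambda$ is not monotone.
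\end{abstract}

\section{Introduction}

Let $A$ be a finite set of positive integers. The \emph{cosine sum} of $A$ and its minimum are
$$f_A(t)=\sum_{a\in A}\cos at, \qquad L(A)=\min_{t\in\R} f_A(t).$$
Chowla's cosine problem \cite{Ch} concerns the function
$$\lambda(n)=\inf\{-L(A)\mid |A|=n\}.$$
A \emph{Newman polynomial} of length $n$ is a sum of $n$ distinct powers of $z$. For a finite set $A$ of nonnegative integers, put
$$M(A)=\min_{|z|=1}\Big|\sum_{a\in A}z^a\Big|, \qquad \mu(n)=\sup\{M(A)\mid |A|=n\}.$$
The elements of $A$ are unbounded in both definitions, so even a single value of $\lambda$ or $\mu$ involves infinitely many sets.

In \cite{CFF}, Campbell, Ferguson and Forcade proved that $\mu(3)=M(\{0,1,3\})$. In \cite{Go}, Goddard proved that $\mu(4)=M(\{0,1,2,4\})$ and observed that $M(\{0,1,2,6,9\})=1$. In \cite{M1,M2}, Mercer determined $\lambda(2)$ and $\lambda(3)$, and conjectured the values of $\lambda(4)$, $\lambda(5)$, $\lambda(6)$ and $\mu(5)$ from numerical evidence. He proved that $\mu(5)\le 1+\pi/5$ and reduced each bound $\mu(5)\le 1+\pi/m$ to a finite check. He also posed the problem of showing that $\lambda(n)$ and $\mu(n)$ can be computed in finitely many steps for every $n$. There has since been much progress on the growth of $\lambda(n)$, beginning with the polynomial lower bounds of Bedert \cite{Be} and of Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}, but those estimates do not determine individual values.

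We solve Mercer's problem and prove all of the conjectured values listed in \cite{M2}.

\begin{theorem}\label{algthm}
There is an algorithm which, given $n$, finds sets $A$ and $B$ of size $n$ with $\lambda(n)=-L(A)$ and $\mu(n)=M(B)$. In particular, $\lambda(n)$ and $\mu(n)$ are algebraic numbers that can be computed exactly.
\end{theorem}

\begin{theorem}\label{cosinethm}
We have
\begin{align*}
\lambda(4)&=-L(\{1,2,3,4\})\approx 1.519558,\\
\lambda(5)&=-L(\{1,2,4,5,6\})\approx 1.627461,\\
\lambda(6)&=-L(\{1,2,4,6,7,8\})\approx 1.591832.
\end{align*}
In particular, $\lambda(6)<\lambda(5)$. Every set $A$ of four, five or six positive integers that is not a dilate of one of these three sets has $L(A)\le -1.63$.
\end{theorem}

\begin{theorem}\label{newmanthm}
Every Newman polynomial of length five has modulus at most $1$ somewhere on the unit circle. Thus $\mu(5)=1$.
\end{theorem}

To prove Theorem \ref{algthm}, we regard the exponents as the direction of a closed line in an $n$-dimensional torus, along which a fixed trigonometric polynomial is to be minimized. A line whose direction satisfies no small integer relation is nearly dense. The remaining lines lie in finitely many tori of smaller dimension. This dichotomy is familiar, for example from the work of Giri and Kravitz on Lonely Runner spectra \cite{GK}. It allows an induction as soon as we find one line that misses the set where the polynomial is least. The difficulty is to recognize, in finite time, when there is no such line. We do this with a theorem of Bombieri and Zannier on unlikely intersections, which was previously used in algorithms for sparse polynomials in \cite{FGS,ALS}.

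For Theorems \ref{cosinethm} and \ref{newmanthm}, we follow Mercer \cite{M2} in averaging with nonnegative weights over equally spaced points. We also use the link between the minimum of a cosine sum and the least eigenvalue of a Cayley graph, as in \cite{JMTZ}. The main new step toward Theorem \ref{cosinethm} holds for sets of any size: if $L(A)>-1.63$, then $A\cup\{0\}$ is symmetric about its midpoint.

In Section 2, we fix notation and treat nearly dense lines. In Section 3, we decide when a line can avoid a finite union of torsion cosets, and in Section 4, we prove Theorem \ref{algthm}. In Section 5, we prove the symmetry statement. Sections 6 and 7 contain the proofs of Theorems \ref{cosinethm} and \ref{newmanthm}, which do not depend on Sections 2--4. Section 8 lists some remaining questions.

\section{Notation and generic lines}

Let $\T=\R/2\pi\Z$. A \emph{trigonometric polynomial} on $\T^n$ is a finite sum $F(x)=\sum_k c_ke^{ik\cdot x}$ with $k\in\Z^n$. In Sections 2--4, the coefficients $c_k$ are always algebraic numbers. For nonzero $a\in\Z^n$, the \emph{line} with direction $a$ is $\Gamma_a=\{ta\mid t\in\T\}\subseteq\T^n$. When $F$ is real-valued, we write
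$$m_F(a)=\min_{x\in\Gamma_a}F(x).$$

Such an $F$ is a polynomial in the $\cos x_j$ and $\sin x_j$ with real algebraic coefficients. By Tarski's decision procedure for real closed fields \cite{Ta}, both $m_F(a)$ and $\min_{\T^n}F$ are real algebraic numbers that can be computed and compared exactly.

\begin{definition}
Let $Q\ge1$. A vector $a\in\Z^n$ is \emph{$Q$-generic} if $k\cdot a\neq0$ for every $k\in\Z^n$ with $0<\|k\|_\infty\le Q$.
\end{definition}

The vectors that are not $Q$-generic lie in finitely many hyperplanes. The next lemma is the form in which we use the near density of the other lines.

\begin{lemma}\label{genericlemma}
Given a real trigonometric polynomial $G$ on $\T^n$ that takes a negative value, one can compute $Q$ such that $m_G(a)<0$ for every $Q$-generic $a$.
\end{lemma}

\begin{proof}
Choose a nonzero continuous function supported where $G<0$, and approximate it uniformly by a trigonometric polynomial $\varphi$ with coefficients in $\Q(i)$. If the approximation is good enough, then the constant coefficient of $G|\varphi|^2$ is negative. We can therefore find a $\varphi$ with this property by enumeration.

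Let $Q\geq 1$ bound $\|k\|_\infty$ for all frequencies $k$ of $G|\varphi|^2$. If $a$ is $Q$-generic, then every nonconstant term has mean zero on $\Gamma_a$. So $G|\varphi|^2$ has negative mean on $\Gamma_a$, and $G$ is negative somewhere on $\Gamma_a$.
\end{proof}

\section{Lines and torsion cosets}

By a \emph{torsion coset} in $\T^n$ we mean a set of the form
$$\{x\in\T^n\mid Ex\equiv 2\pi u/q \pmod{2\pi\Z^r}\},$$
where $E$ is a nonzero $r\times n$ integer matrix, $u\in\Z^r$, and $q$ is a positive integer. We do not require it to be connected.

A finite union of torsion cosets can be small and still meet every line. For example, every line contains a point of order two. We show that this behavior can be detected. The proof uses the theorem of Ax--Kochen and Ershov that the first-order theory of the valued field $\Q_p$ is decidable, uniformly in $p$ \cite{AK,Er}.

\begin{lemma}\label{cosetlemma}
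Let $W_1,\dots,W_s$ be given torsion cosets, with matrices $E_1,\dots,E_s$. Let $S$ be the set of $a\in\Z^n$ such that $E_ja\ne0$ and $\Gamma_a\cap W_j=\emptyset$ for every $j$. One can decide whether $S$ is empty. If it is not, then it contains a residue class $a+N\Z^n$ with $N\geq 1$.
\end{lemma}

\begin{proof}
Write the cosets with a common denominator $q\ge2$ and numerators $u_j\in\Z^{r_j}$. Suppose that $E_ja\neq0$, and let $v$ be a primitive integer vector parallel to it. Then $\Gamma_a$ meets $W_j$ if and only if $u_j\in\R v+q\Z^{r_j}$. As $v$ is primitive, this says that $u_j$ is an integer multiple of $v$ modulo $q$. By the Chinese remainder theorem, the condition can be tested separately at each prime dividing $q$.

For $p\mid q$, let $\Omega_p$ be the open set of $a\in\Z_p^n$ with $E_ja\ne0$ for all $j$. Here $\Z_p$ denotes the $p$-adic integers. For $a\in\Omega_p$, put
$$J_p(a)=\{j\mid u_j\notin\Q_p\,E_ja+q\Z_p^{r_j}\}.$$
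We have shown that an integer vector $a$ with all $E_ja\neq0$ belongs to $S$ if and only if
\begin{equation}\label{covereq}
\bigcup_{p\mid q}J_p(a)=\{1,\dots,s\}.
\end{equation}

Divide each $E_ja$ by the largest power of $p$ dividing it. The residues of the resulting vectors modulo $q\Z_p$ determine $J_p(a)$, and they do not change under small $p$-adic perturbations of $a$. So $J_p$ is locally constant on $\Omega_p$. It follows that if $a\in S$, then $a+N\Z^n\subseteq S$ for a large power $N$ of $q$.

For each $J\subseteq\{1,\dots,s\}$, the existence of $a\in\Omega_p$ with $J_p(a)=J$ is a first-order statement about $\Q_p$. We can therefore list the values taken by $J_p$. Since $\Z^n$ is dense in $\prod_{p\mid q}\Z_p^n$, any choice of one such value for each $p$ is realized by an integer vector. It remains only to check whether one of these finitely many choices satisfies \eqref{covereq}.
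\end{proof}

Two results from Diophantine geometry allow us to pass from algebraic sets of codimension at least two to torsion cosets. The first was conjectured by Schinzel; see \cite[Appendix]{Sc} and \cite[Theorem 1.6]{BMZ}.

\begin{theorem}[Bombieri--Zannier]\label{bzthm}
Let $n\ge2$, and let $R_1,R_2\in\Qbar[z_1,\dots,z_n]$ be coprime. There is a number $Q_0$ with the following property. If $a\in\Z^n$ is $Q_0$-generic, $\xi\in\C^*$, and both $R_1$ and $R_2$ vanish at $(\xi^{a_1},\dots,\xi^{a_n})$, then $\xi$ is a root of unity.
\end{theorem}

\begin{theorem}[Laurent \cite{La}]\label{laurentthm}
Let $V$ be an algebraic subset of $(\C^*)^n$. The torsion points of $V$ lie in a finite union of translates of algebraic subtori by torsion points, each of these translates being contained in $V$.
\end{theorem}

In particular, the torsion points in the zero set of a nonzero trigonometric polynomial lie in finitely many torsion cosets contained in that zero set. We will not need effective versions of either theorem.

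\section{Finding an extremal line}

In this section, we prove a general form of Theorem \ref{algthm}. Fix a real trigonometric polynomial $F$ on $\T^n$ and a finite list of nonzero integer linear forms. Call $a\in\Z^n$ \emph{admissible} if $a\ne0$ and none of the forms vanishes at $a$. In the applications, the forms serve to keep the exponents distinct.

We first dispose of all generic lines at once.

\begin{prop}\label{genericprop}
Let $n\ge2$. One can compute an admissible vector $b$ and a number $Q$ such that $m_F(a)\le m_F(b)$ for every $Q$-generic $a$.
\end{prop}

\begin{proof}
We may assume that $F$ is not constant. Compute $m=\min_{\T^n}F$, and let $Z=\{x\in\T^n\mid F(x)=m\}$. It suffices to find one of the following:
\begin{enumerate}[(a)]
\item an admissible $b$ with $\Gamma_b\cap Z=\emptyset$;
\item a number $Q$ such that $\Gamma_a$ meets $Z$ for every $Q$-generic $a$.
\end{enumerate}
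Indeed, in case (a) we have $m_F(b)>m$, and Lemma \ref{genericlemma} applied to $F-m_F(b)$ supplies $Q$. In case (b), every $Q$-generic $a$ has $m_F(a)=m$, and any admissible $b$ will do.

Write $F-m$ as a Laurent polynomial $P$ in the variables $z_j=e^{ix_j}$. Compute its squarefree part $R$, normalized to be a polynomial divisible by none of the $z_j$. The involution $*$ that conjugates coefficients and inverts variables fixes $P$, so it permutes the irreducible factors of $P$ up to units. Hence $R^*=cz^kR$ for some $c\in\Qbar$ and $k\in\Z^n$. On the torus $R^*=\overline R$, so $|c|=1$. It follows that
$$G(x)=\sqrt c\;e^{ik\cdot x}R(e^{2ix_1},\dots,e^{2ix_n})$$
is a real trigonometric polynomial, and $G(x)=0$ if and only if $2x\in Z$. We can decide whether $G$ takes both signs.

Suppose that it does. Lemma \ref{genericlemma}, applied to $G$ and to $-G$, gives $Q$ such that $G$ takes both signs on $\Gamma_a$ for every $Q$-generic $a$. Since $\Gamma_a$ is connected, it contains a zero $x$ of $G$. Then $2x\in\Gamma_a\cap Z$, and we have (b).

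Suppose that $G$ does not take both signs. We run two searches in parallel. The first goes through the admissible vectors $b$ and stops if $m_F(b)>m$, which gives (a). The second goes through the finite lists of torsion cosets. It stops if all cosets in the list lie in $Z$ and the set $S$ of Lemma \ref{cosetlemma} is empty. These conditions are decidable, by Tarski's procedure and by that lemma. If the second search stops, then (b) holds with $Q$ the largest absolute value of an entry of the matrices $E_j$, because a $Q$-generic $a$ has $E_ja\neq0$ for all $j$.

We must show that one of the searches stops. Every zero of $G$ is now an extremum, so the gradient of $G$ vanishes there. Therefore $R$ and all its partial derivatives vanish at $(e^{ix_1},\dots,e^{ix_n})$ for every $x\in Z$. Since $R$ is squarefree, none of its irreducible factors divides all of these derivatives. So some linear combination $R'$ of the derivatives is coprime to $R$. Apply Theorem \ref{bzthm} to $R$ and $R'$. If $b$ is $Q_0$-generic and $tb\in Z$, then $e^{it}$ is a root of unity. Thus $\Gamma_b\cap Z$ consists of torsion points.

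By Theorem \ref{laurentthm}, there are torsion cosets $W_1,\dots,W_s\subseteq Z$ containing every torsion point of $Z$. If the set $S$ for this list is empty, then the second search stops. Otherwise, $S$ contains a residue class. A residue class is not covered by finitely many hyperplanes, so $S$ contains a vector $b$ that is both admissible and $Q_0$-generic. Every point of $\Gamma_b\cap Z$ would be a torsion point, and hence would lie in some $W_j$. But $\Gamma_b$ misses every $W_j$. So $\Gamma_b\cap Z=\emptyset$, and the first search stops.
\end{proof}

The remaining lines are handled by induction on the dimension.

\begin{theorem}\label{generalthm}
The function $m_F$ attains a maximum on the admissible vectors. There is an algorithm which, given $F$ and the list of forms, finds a vector where it does so.
\end{theorem}

\begin{proof}
If $n=1$, then there is only one line, and we take $a=1$. Let $n\ge2$, and compute $b$ and $Q$ as in Proposition \ref{genericprop}. Any $a$ with $m_F(a)>m_F(b)$ lies in one of the finitely many lattices
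$$\{a\in\Z^n\mid k\cdot a=0\},\qquad 0<\|k\|_\infty\le Q.$$
Discard the lattices on which one of the forms vanishes identically, since they contain no admissible vector.

For each remaining lattice, compute an $n\times(n-1)$ matrix $E$ whose columns are a basis. Composing $F$ and the forms with $E$ gives an instance of the problem in dimension $n-1$, and $m_{F\circ E}(a')=m_F(Ea')$. By induction, we can find a best admissible vector in this lattice. The best of these finitely many vectors and $b$ is the required vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algthm}]
For $\lambda(n)$, apply Theorem \ref{generalthm} to $F(x)=\sum_j\cos x_j$, with the forms $x_j$ and $x_j\pm x_k$ for $j<k$. The admissible vectors are those whose coordinates have distinct positive absolute values, and $m_F(a)=L(\{|a_1|,\dots,|a_n|\})$.

For $\mu(n)$, take $F(x)=|\sum_je^{ix_j}|^2$, with the forms $x_j-x_k$ for $j<k$. The admissible vectors have distinct coordinates. Adding the same integer to all coordinates does not change $F(ta)$, so we may take them to be nonnegative. Then $m_F(a)=M(\{a_1,\dots,a_n\})^2$.
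\end{proof}

The same theorem applies to the product problem of Erd\H{o}s and Szekeres \cite{ES}, on taking $F(x)=-\prod_j|1-e^{ix_j}|^2$ and the forms $x_j$.

\begin{corollary}
For every $n$, the infimum of $\max_{|z|=1}\prod_{j=1}^n|1-z^{a_j}|$ over positive integers $a_1,\dots,a_n$ is attained. It is an algebraic number that can be computed from $n$.
\end{corollary}

\section{Averages and symmetry}

We now turn to exact values. For a positive integer $N$ and a complex number $w$ with $|w|=1$, let
$$C(N,w)=\{t\in\T\mid e^{iNt}=w\}.$$
We write $\av{\,\cdot\,}$ for the average over this set. As $t$ runs over $C(N,w)$, the multiple $kt$ runs over $N/\gcd(k,N)$ equally spaced points of $\T$, and
\begin{equation}\label{meaneq}
\av{e^{ikt}}=\begin{cases}w^{k/N},&\text{if $N\mid k$};\\ 0,&\text{otherwise}.\end{cases}
\end{equation}

A graph whose least eigenvalue exceeds $-\sqrt2$ has no induced path on three vertices. The following lemma is a version of this fact for the sets $C(N,w)$.

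\begin{lemma}\label{threelemma}
Let $S=-S$ be a finite set of integers that are distinct and nonzero modulo $N$. Let $\varepsilon=\pm1$, and suppose that $g(t)=\varepsilon\sum_{k\in S}e^{ikt}$ satisfies $g>-\sqrt2$ on $C(N,w)$. Then for all $x,y\in S$ with $x+y\ne0$, there are $z\in S$ and $m\in\Z$ with
$$x+y-z=mN \quad\text{and}\quad \varepsilon\re w^m>1/\sqrt2.$$
\end{lemma}

\begin{proof}
The integers $0$, $x$ and $x+y$ are distinct modulo $N$, so the functions $1$, $e^{ixt}$ and $e^{i(x+y)t}$ are orthonormal on $C(N,w)$. Consider the Hermitian form $\varphi\mapsto\av{g|\varphi|^2}$ on their span. All its eigenvalues exceed $-\sqrt2$. By \eqref{meaneq}, its matrix is
$$\begin{pmatrix}0&\varepsilon&\eta\\ \varepsilon&0&\varepsilon\\ \bar\eta&\varepsilon&0\end{pmatrix},\qquad \eta=\av{g\,e^{i(x+y)t}}.$$
Here $\eta=\varepsilon w^m$ if $x+y-z=mN$ for some $z\in S$, and $\eta=0$ otherwise. The characteristic polynomial is $X^3-(2+|\eta|^2)X-2\re\eta$. It must be negative at $X=-\sqrt2$, which gives $\sqrt2\,|\eta|^2<2\re\eta$. Hence $\eta\ne0$ and $\re\eta>1/\sqrt2$.
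\end{proof}

We apply the lemma with $N$ equal to the largest frequency of a cosine sum.

\begin{prop}\label{symprop}
Let $A$ be a finite set of positive integers with largest element $d$. If $L(A)>-1.63$, then $d-a\in A$ for every $a\in A\setminus\{d\}$.
\end{prop}

\begin{proof}
Let $B=\{a\in A\setminus\{d\}\mid d-a\notin A\}$, and suppose that $B$ is not empty. On $C(d,-1)$ we have $\cos(d-a)t=-\cos at$. The terms of $f_A$ outside $B\cup\{d\}$ therefore sum to zero, and
$$\sum_{k\in B\cup-B}e^{ikt}=2f_A(t)+2>-1.26>-\sqrt2.$$
The elements of $S=B\cup-B$ are distinct and nonzero modulo $d$, so Lemma \ref{threelemma} applies with $\varepsilon=1$ and $w=-1$. The integer $m$ in its conclusion must be even. Hence $S\cup\{0\}$ is a subgroup of $\Z/2d\Z$. Its order $q=2|B|+1$ is odd and at least $3$. Thus $d=qh$ for an integer $h$, and
$$B=\{2h,4h,\dots,(q-1)h\}.$$

By the definition of $B$, none of $h,3h,\dots,(q-2)h$ lies in $A$. So the multiples of $h$ in $A$ are exactly the elements of $B\cup\{d\}$. Averaging $f_A$ over the points $t+2\pi j/h$ removes all other terms. With $u=ht$, we obtain
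$$L(A)\le \cos qu+\sum_{j=1}^{(q-1)/2}\cos 2ju=\cos qu+\frac{\sin qu}{2\sin u}-\frac12 \qquad (0<u<\pi).$$
If $q\ge5$, take $u=5\pi/(4q)\le\pi/4$. The right side is then at most $-1-1/\sqrt2$. If $q=3$, the right side equals $4c^3+2c^2-3c-1$ with $c=\cos u$, and its value at $c=0.36$ is $-1.634176$. Both bounds contradict $L(A)>-1.63$.
\end{proof}

\section{Four, five and six cosines}

Throughout this section, $A$ is a set of positive integers with greatest common divisor $1$ and largest element $d$, and we assume that $L(A)>-1.63$. By Proposition \ref{symprop}, the set $A\setminus\{d\}$ is invariant under $a\mapsto d-a$. It contains $d/2$ exactly when $|A|$ is even. We treat the two even sizes first, and we write $\omega=e^{2\pi i/3}$.

\begin{lemma}\label{fourlemma}
If $|A|=4$, then $A=\{1,2,3,4\}$.
\end{lemma}

\begin{proof}
We have $A=\{s-x,s,s+x,2s\}$ with $0<x<s$ and $\gcd(x,s)=1$, so
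$$f_A(t)=\cos2st+(1+2\cos xt)\cos st.$$
Suppose that $x\ge2$. On $C(x,1)$, the angle $st$ runs over all multiples of $2\pi/x$, so $c=\cos st$ is at most $-1/2$ at some point. There
$$f_A(t)=2c^2+3c-1=-2+(2c+1)(c+1)\le-2,$$
a contradiction. So $x=1$. If $s\ge3$, then
$$f_A\Big(\frac{2\pi}{3s}\Big)=-1-\cos\frac{2\pi}{3s}<-1-\frac1{\sqrt2},$$
again a contradiction. Hence $s=2$.
\end{proof}

\begin{lemma}\label{sixlemma}
If $|A|=6$, then $A=\{1,2,4,6,7,8\}$.
\end{lemma}

\begin{proof}
We have $A=\{s,2s,s\pm x,s\pm y\}$, where $x$ and $y$ are distinct, $0<x,y<s$, and $\gcd(x,y,s)=1$. On $C(s,\omega)$,
\begin{equation}\label{sixeq}
f_A(t)=-1-\cos xt-\cos yt.
\end{equation}
Suppose that $\pm x,\pm y$ are distinct modulo $s$. Then Lemma \ref{threelemma} applies to $g=2f_A+2$, with $\varepsilon=-1$ and $w=\omega$. It gives $-\re\omega^m>1/\sqrt2$ for some $m$, which is impossible. So, after exchanging $x$ and $y$ if necessary, either $s=x+y$ with $x<y$, or $s=2x$.

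If $s=x+y$, then \eqref{sixeq} becomes $f_A(t)=-1-\cos(xt-\pi/3)$, and $xt$ takes $s$ equally spaced values. For $s\ge4$, one of them is within $\pi/4$ of $\pi/3$. For $s=3$ we have $x=1$, and $t=2\pi/9$ has the same property. In both cases $L(A)\le-1-1/\sqrt2$, a contradiction.

So $s=2x$. Then $\gcd(x,y)=1$, and $x\ge2$ because $y\neq x$. On the subset $C(x,e^{i\pi/3})$ of $C(s,\omega)$, we have $f_A(t)=-3/2-\cos yt$, and $yt$ takes $x$ equally spaced values. If $x\ge3$, one of them has cosine at least $1/2$, so $L(A)\le-2$. Thus $x=2$ and $y\in\{1,3\}$. If $y=1$, then $f_A(\pi/6)<-2$. Hence $y=3$, which gives the stated set.
\end{proof}

The case of five cosines requires a weight with more terms.

\begin{lemma}\label{fivelemma}
If $|A|=5$, then $A=\{1,2,4,5,6\}$.
\end{lemma}

\begin{proof}
We have $A=\{x,y,d-y,d-x,d\}$, where $x$ and $y$ are distinct, $0<x,y<d/2$, and $\gcd(x,y,d)=1$. All congruences below are modulo $d$. Let $\Sigma$ be the set of the four distinct nonzero residues $\pm x,\pm y$.

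We first suppose that $y\not\equiv\pm2x$ and $x\not\equiv\pm2y$. At most one of $x$ and $y$ equals $d/3$, so we may assume that $3x\not\equiv0$. Then
$$2x,\ y+x,\ y-x\notin\Sigma\cup\{0\}\qquad\text{and}\qquad y\pm2x\not\equiv0.$$

We claim that at most one of $y+2x$ and $y-2x$ lies in $\Sigma$. The first does so only if $y\equiv-3x$ or $2y\equiv-2x$, and the second only if $y\equiv3x$ or $2y\equiv2x$. We cannot have $y\equiv3x\equiv-3x$, since $2y\not\equiv0$. We cannot have $2y\equiv2x\equiv-2x$, since $x$ and $y$ would then both have order four, forcing $y\equiv\pm x$. The other two combinations give $y\equiv\pm3x$ and $8x\equiv0$. Then $d=8$ and $A=\{1,3,5,7,8\}$, for which $f_A(\pi)=-3$. This proves the claim.

Now average over $C(d,\omega)$, and put $g=2f_A+1$. On this set $\cos dt=-1/2$, and the symmetry of $A\setminus\{d\}$ gives
$$g(t)=\sum_{a\in A\setminus\{d\}}\big(e^{iat}+e^{i(a-d)t}\big)=-\omega\sum_{a\in A\setminus\{d\}}e^{iat}.$$
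By \eqref{meaneq}, the average $\av{g\,e^{ikt}}$ is the negative of a cube root of unity if $k\in\Sigma$, and is zero otherwise. In particular, its real part is always at most $1/2$. Choose cube roots of unity $\alpha$ and $\beta$ so that $U=\alpha e^{ixt}$ and $V=\beta e^{iyt}$ satisfy $\av{gU}=\av{gV}=-1$. Consider the nonnegative weight
$$W=(\sqrt2+U+\overline U)^2\,|1+V|^2=\big(4+2\sqrt2\,(U+\overline U)+U^2+\overline U^2\big)(2+V+\overline V).$$
None of its nonconstant terms has frequency divisible by $d$, so $\av W=8$. The terms of frequencies $0$, $\pm2x$ and $\pm y\pm x$ contribute nothing to $\av{gW}$. Using the claim, we get
$$\av{gW}=-8\sqrt2-8+2\re\av{gU^2V}+2\re\av{g\overline U^2V}\le-8\sqrt2-7.$$
So $g\le-\sqrt2-7/8<-2.28$ at some point, and $L(A)<-1.64$. This is a contradiction.

After exchanging $x$ and $y$ if necessary, we therefore have $y\equiv\pm2x$. With $s=d-x$, this means that
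$$A=\{x,\,2x,\,s-x,\,s,\,s+x\},\qquad 0<x<s,\qquad\gcd(x,s)=1.$$
As $t$ runs over $C(s,-1)$, the angle $u=xt$ runs over $C(s,(-1)^x)$, and
$$f_A(t)=\cos2u-\cos u-1=2\Big(\cos u-\frac14\Big)^2-\frac{17}8.$$
If $43^\circ\le u\le103^\circ$, then $|\cos u-1/4|<0.49$, and so $f_A(t)<-1.64$. Such a $u$ occurs whenever $s\ge6$. It also occurs when $s=4$, with $u=45^\circ$, and when $s=5$ and $x$ is even, with $u=72^\circ$.

The remaining pairs $(x,s)$ are $(1,2)$, $(1,3)$, $(2,3)$, $(3,5)$ and $(1,5)$. The first two do not give five distinct integers. The third gives $A=\{1,2,3,4,5\}$, with $f_A(\pi/4)=-1-1/\sqrt2$. The fourth gives $A=\{2,3,5,6,8\}$, with $f_A(\pi/6)=-1-\sqrt3/2$. The last gives the stated set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cosinethm}]
Dividing a set by its greatest common divisor does not change $L$. So Lemmas \ref{fourlemma}, \ref{sixlemma} and \ref{fivelemma} prove the last sentence of the theorem. For each of the three exceptional sets, $f_A$ is an explicit polynomial of degree at most eight in $\cos t$. The minima of these polynomials are recorded in \cite{M2} and displayed in the theorem. Each exceeds $-1.63$, so the three sets are extremal.
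\end{proof}

\section{Newman polynomials of length five}

To bound a sum of five unit vectors, we make two of them cancel and study the other three. We first determine when three powers of a root of unity of odd order can always have a sum of modulus greater than $1$.

Let $\psi(x)=x-\lfloor x\rfloor-1/2$ for $x\notin\Z$, and let $\psi(x)=0$ for $x\in\Z$. We write $\mob$ for the M\"obius function.

\begin{theorem}[Davenport \cite{Da}]\label{davthm}
For every real $x$,
$$\sum_{j=1}^\infty\frac{\mob(j)}{j}\,\psi(jx)=-\frac{\sin2\pi x}{\pi}.$$
\end{theorem}

\begin{lemma}\label{sevenlemma}
Let $D$ be odd, and let $0<b_1<b_2<b_3<D$ be integers. Suppose that $|z^{b_1}+z^{b_2}+z^{b_3}|>1$ whenever $z^D=1$. Then the gaps
$$u=b_2-b_1,\qquad v=b_3-b_2,\qquad w=D-b_3+b_1$$
are $D/7$, $2D/7$ and $4D/7$ in some order.
\end{lemma}

\begin{proof}
Put $\Psi(k)=\psi(ku/D)+\psi(kv/D)+\psi(kw/D)$. We claim that $\Psi(2k)=\Psi(k)$ for every integer $k$. Let $\alpha,\beta,\gamma$ be the fractional parts of $ku/D$, $kv/D$, $kw/D$. Their sum is an integer. If one of them is zero, then the other two are opposite modulo $1$, and $\Psi(k)=\Psi(2k)=0$.

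Otherwise, since $\Psi$ is odd, we may replace $k$ by $-k$ if necessary and assume that $\alpha+\beta+\gamma=1$. For $z=e^{2\pi ik/D}$, we have
$$0<|z^{b_1}+z^{b_2}+z^{b_3}|^2-1=(1+z^u)(1+z^v)(1+z^w)=-8\cos\pi\alpha\,\cos\pi\beta\,\cos\pi\gamma.$$
So one of the three fractional parts, say $\alpha$, exceeds $1/2$. The fractional parts for $2k$ are then $2\alpha-1$, $2\beta$ and $2\gamma$, which are positive and again sum to $1$. Thus $\Psi(k)=\Psi(2k)=-1/2$, and the claim follows.

Multiply the identity $\Psi(jk)=\Psi(2jk)$ by $\mob(j)/j$ and sum over $j$. Theorem \ref{davthm} gives
$$\sin\frac{2\pi ku}D+\sin\frac{2\pi kv}D+\sin\frac{2\pi kw}D=\sin\frac{4\pi ku}D+\sin\frac{4\pi kv}D+\sin\frac{4\pi kw}D$$
for every $k$. By linear independence of characters, the multisets
$$\{u,v,w,-2u,-2v,-2w\}\quad\text{and}\quad\{-u,-v,-w,2u,2v,2w\}$$
agree modulo $D$.

The residues $u,v,w$ are nonzero and sum to zero, and $D$ is odd. So none of them is congruent to $-u$, $-v$ or $-w$. Hence $\{u,v,w\}$ and $\{2u,2v,2w\}$ agree as multisets. Doubling fixes no nonzero residue, so it permutes $u,v,w$ cyclically. Then $7u\equiv0$, and the residues are $u,2u,4u$. They are therefore $D/7$ times $\{1,2,4\}$ or $\{3,5,6\}$. The second choice is excluded because $u+v+w=D$.
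\end{proof}

The next lemma gives the consequence of cancelling two terms with odd exponents.

\begin{lemma}\label{oddlemma}
Let $b_1,b_2,b_3,b_4$ be distinct odd integers, and suppose that $P(t)=1+\sum_je^{ib_jt}$ satisfies $|P(t)|>1$ for all $t$. If $\{j,k,l,m\}=\{1,2,3,4\}$ and $N=|b_j-b_k|$, then either $b_l-b_m$ is an even multiple of $N$ or $b_l+b_m$ is an odd multiple of $N$.
\end{lemma}

\begin{proof}
Let $t\in C(N,-1)$, and put $\alpha=b_lt$, $\beta=b_mt$ and $\sigma=e^{i\alpha}+e^{i\beta}$. The terms with indices $j$ and $k$ cancel, so $P(t)=1+\sigma$. Since all four exponents are odd, $P(t+\pi)=1-\sigma$. Both values have modulus greater than $1$, so $|\sigma|^2>2|\re\sigma|$. As $\sigma=2e^{i(\alpha+\beta)/2}\cos\frac{\alpha-\beta}2$, this implies that
$$\Big|\cos\frac{\alpha-\beta}2\Big|>\Big|\cos\frac{\alpha+\beta}2\Big|,\qquad\text{that is,}\qquad\cos(b_l-b_m)t>\cos(b_l+b_m)t.$$
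Average the last inequality over $C(N,-1)$. By \eqref{meaneq}, each side has average $-1$, $0$ or $1$. So the left side has average $1$ or the right side has average $-1$. These are the two stated alternatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{newmanthm}]
Goddard's example \cite{Go} gives $\mu(5)\ge1$. Suppose that a sum of five distinct powers of $z$ has modulus greater than $1$ on the whole unit circle. We allow negative exponents. The hypothesis is then unaffected by translating the exponents, negating them, or dividing them by a common factor, so we may assume that both parities occur. The value at $z=-1$ shows that the parities do not split as three and two. So one exponent differs in parity from the other four. Translate it to $0$. The others become odd integers $b_1<b_2<b_3<b_4$.

Since $0<b_3-b_2<b_4-b_1$, Lemma \ref{oddlemma} shows that
\begin{equation}\label{oddeq}
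b_2+b_3\ \text{ is an odd multiple of }\ b_4-b_1.
\end{equation}
In particular, $b_2+b_3\neq0$. After negating and relabeling the exponents if necessary, we have $b_2+b_3>0$, and so $b_3>0$.

Suppose first that $b_1<0$. Then $0<b_2+b_3<2(b_4-b_1)$, and \eqref{oddeq} gives $b_4=b_1+b_2+b_3$. Put $N=b_3-b_1$. We have $0<b_4-b_2=b_3+b_1<N$, so by Lemma \ref{oddlemma}, the sum $b_2+b_4$ is an odd multiple of $N$. However,
$$b_2+b_4-N=2(b_4-b_3)>0\qquad\text{and}\qquad b_2+b_4=b_1+2b_2+b_3<3b_3<3N.$$
This is a contradiction.

Suppose now that $b_1>0$, and put $D=b_4$. If $z^D=1$, then the value of the polynomial at $-z$ is $-(z^{b_1}+z^{b_2}+z^{b_3})$. So Lemma \ref{sevenlemma} applies. The gaps $b_2-b_1$ and $b_3-b_2$ are even, so they are $2D/7$ and $4D/7$ in some order. Thus $b_3-b_1=6D/7$, and it follows that $b_1<D/7$, $b_2>2D/7$ and $b_3>6D/7$. Therefore
$$b_4-b_1<D<b_2+b_3<2D<3(b_4-b_1),$$
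which contradicts \eqref{oddeq}.
\end{proof}

\section{Conclusion and open problems}

Each value of $\lambda$ and $\mu$ can be found by a finite computation, and the values are now known for $\lambda(n)$ with $n\le6$ and for $\mu(n)$ with $n\le5$. Theorem \ref{algthm} implies that there are extremal sets whose elements are bounded by a computable function of $n$. Our proof gives no useful estimate for this function. Is there an exponential bound?

The next unknown values are $\lambda(7)$ and $\mu(6)$. Proposition \ref{symprop} applies to sets of every size, and it may help to decide whether $\lambda(n)\ge1.63$ for all $n\ge7$. Finally, Theorem \ref{cosinethm} shows that $\lambda(n+1)<\lambda(n)$ for $n=5$. We do not know whether this happens for infinitely many $n$.

\begin{thebibliography}{99}

\bibitem{ALS} F. Amoroso, L. Leroux and M. Sombra, Overdetermined systems of sparse polynomial equations, \emph{Found. Comput. Math.} 15 (2015); arXiv:1307.5788.

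\bibitem{AK} J. Ax and S. Kochen, Diophantine problems over local fields II, \emph{Amer. J. Math.} 87 (1965), 631--648.

\bibitem{Be} B. Bedert, Polynomial bounds for the Chowla cosine problem, arXiv:2509.05260.

\bibitem{BMZ} E. Bombieri, D. Masser and U. Zannier, Anomalous subvarieties---structure theorems and applications, \emph{Int. Math. Res. Not.} (2007), rnm057.

\bibitem{CFF} D. M. Campbell, H. R. P. Ferguson and R. W. Forcade, Newman polynomials on $|z|=1$, \emph{Indiana Univ. Math. J.} 32 (1983), 517--525.

\bibitem{Ch} S. Chowla, Some applications of a method of A. Selberg, \emph{J. Reine Angew. Math.} 217 (1965), 128--132.

\bibitem{Da} H. Davenport, On some infinite series involving arithmetical functions (II), \emph{Quart. J. Math.} 8 (1937), 313--320.

\bibitem{ES} P. Erd\H{o}s and G. Szekeres, On the product $\prod_{k=1}^n(1-z^{a_k})$, \emph{Acad. Serbe Sci. Publ. Inst. Math.} 13 (1959), 29--34.

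\bibitem{Er} Yu. L. Ershov, On elementary theories of local fields, \emph{Algebra i Logika} 4 (1965), 5--30.

\bibitem{FGS} M. Filaseta, A. Granville and A. Schinzel, Irreducibility and greatest common divisor algorithms for sparse polynomials, in \emph{Number Theory and Polynomials}, Cambridge University Press, 2008, 155--176.

\bibitem{GK} V. Giri and N. Kravitz, The structure of Lonely Runner spectra, arXiv:2304.01462.

\bibitem{Go} B. Goddard, Finite exponential series and Newman polynomials, \emph{Proc. Amer. Math. Soc.} 116 (1992), 313--320.

\bibitem{JMTZ} Z. Jin, A. Milojevi\'c, I. Tomon and S. Zhang, From small eigenvalues to large cuts, and Chowla's cosine problem, arXiv:2509.03490.

\bibitem{La} M. Laurent, \'Equations diophantiennes exponentielles, \emph{Invent. Math.} 78 (1984), 299--327.

\bibitem{M1} I. Mercer, On a function related to Chowla's cosine problem, arXiv:1206.5012.

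\bibitem{M2} I. Mercer, Finite searches, Chowla's cosine problem, and large Newman polynomials, \emph{Integers} 19 (2019), A4; arXiv:1709.06612.

\bibitem{Sc} A. Schinzel, \emph{Polynomials with Special Regard to Reducibility}, with an appendix by U. Zannier, Cambridge University Press, 2000.

\bibitem{Ta} A. Tarski, \emph{A Decision Method for Elementary Algebra and Geometry}, University of California Press, 1951.

\end{thebibliography}

\end{document}
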